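\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\large\bf Robust Divergence Tests for Independent Non-Homogeneous\\[2pt]
Observations: The Sharp Design Condition in Growing Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\it Abstract:}
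The null distribution of the density power divergence test for independent
non-homogeneous observations is known when the number $p$ of parameters is fixed.
We bound the error of this approximation for every sample size, dimension and fixed design,
for the global minimizer of the non-convex objective function, and uniformly over
contaminated null distributions. The design enters only through the sum $s$ of the squared
leverages, and the approximation is valid for a hypothesis with $r$ restrictions
whenever $s=o(\sqrt r)$. For a simple hypothesis in normal linear regression we prove the
converse, with no assumption on the design: the chi-square approximation holds for the
family of tests if and only if $s=o(\sqrt p)$. For balanced designs this reads
$p=o(n^{2/3})$. When the leverages are uniformly small, we also find the limiting level
at the boundary.
\end{quotation}

\section{Introduction}

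A test is only as reliable as the approximation that supplies its critical value.
We study this approximation for robust tests in the independent non-homogeneous (I-NH)
set-up, where $Y_1,\ldots,Y_n$ are independent and their model densities differ but share a
$p$-dimensional parameter $\theta$. Regression with a fixed design is the leading example.
\citet{GB13} estimated $\theta$ by minimizing the density power divergence (DPD) of
\citet{BHHJ98} with a tuning parameter $\tau$. \citet{GB18} then used the total DPD between
the fitted and the null models, with a second tuning parameter $\gamma$, as a test statistic.
Their main theorem identifies its limiting null law as a weighted sum of chi-square variables.
It assumes that $p$ is fixed and that several averaged matrices converge, and it concerns a
consistent root of the estimating equation. Later work treats Wald-type tests \citep{BGMP18},
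level and power robustness for composite hypotheses \citep{GB18b}, and breakdown points
\citep{JRBG25}, again with $p$ fixed.

M-estimation in growing dimension goes back to \citet{Huber73}; see also \citet{Portnoy85},
\citet{HS00} and \citet{Spokoiny12}. \citet{Mammen89} expanded regression M-estimators when the
largest leverage is $o(n^{-1/3}(\log n)^{-2/3})$. \citet{MBM18} analyzed global minimizers of
bounded losses under random designs. The exponent $2/3$ is familiar for likelihood ratio tests.
\citet{Portnoy88} showed that $p=o(n^{2/3})$ suffices in exponential families, and
\citet{HMZX21} showed that it is necessary and sufficient for testing a multivariate normal mean.
\citet{CPZ26} found the same boundary for logistic regression with a Gaussian random design.
We know of no corresponding result for DPD tests, or for the global minimizer of a bounded loss
under an arbitrary fixed design.

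Let $s$ be the sum of the squared leverages. Our results are as follows.
(1) For a hypothesis with $r$ restrictions, we bound the error of the null approximation in terms of
$s/\sqrt r$. There is no logarithmic factor and no other condition on the design;
in particular, some leverages may equal one.
(2) The bound holds for the global minimizer, so no root has to be selected.
(3) It is uniform over total variation neighborhoods of the null model,
and the level is preserved up to the radius $o(r^{1/4}n^{-1/2})$.
(4) For a simple hypothesis in normal regression, the condition $s=o(\sqrt p)$ is also necessary.
If it fails, the chi-square approximation fails for all $\gamma>0$ with at most one exception.
(5) When the largest leverage tends to zero, we compute the bias of the statistic.
This shows that the exception can occur, and that it does not occur for the usual
choices $0<\gamma=\tau\le1$.

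The main difficulty is that a bounded loss allows the minimizer to send some fitted values
arbitrarily far away, so the usual restriction to a ball is not available.
We overcome this by a uniform deviation inequality over the whole parameter space
(Proposition \ref{P:dev}). Its proof uses the leave-one-out bound for sampled leverages of
\citet{CLMMPS15} and the Gaussian volume argument behind the dual Sudakov inequality
\citep[Section 3.3]{LT91}. Isolating the large coordinates of a subspace by means of leverages
is an idea used for the Tukey loss by \citet{CWW19}.

Throughout, $\tau>0$ and the DPD loss has bounded derivatives. This is the bounded influence
case, and in this respect our conditions are stronger than those of \citet{GB18}.
All proofs are given in the Supplementary Material at the end of the paper.

\section{The MDPDE under the I-NH Set-up}\label{S:setup}

Let the $i$-th model density depend on $\theta\in\R^p$ through the index $X_i\theta\in\R^q$,
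where $X_i$ is a known $q\times p$ matrix. The number $q$ is fixed, while $p$ is arbitrary.
Single-index regression has $q=1$, a scale parameter makes $q=2$, and a general I-NH model
of fixed dimension has $q=p$ and $X_i=I_p$. Stack the $X_i$ into a matrix $X$, assumed to have rank $p$.
Let $\cV\subset(\R^q)^n$ be its column space and $H$ the orthogonal projection onto $\cV$.
The leverage $h_i$ is the trace of the $i$-th diagonal $q\times q$ block of $H$, and
\[
s=\sum_{i=1}^n h_i^2 .
\]
Since $\sum_i h_i=p$, we have $s\ge p^2/n$. We call a sequence of designs balanced if
$\max_i h_i=O(p/n)$; then $s\asymp p^2/n$.

Fix $\theta_0$, and write $f_i(\cdot;u)$ for the $i$-th model density at the index $X_i\theta_0+u$.
Expectation under $\theta_0$ is denoted by $E_0$. The DPD is
\[
d_\tau(f_1,f_2)=\int\Big\{f_2^{1+\tau}-\Big(1+\frac1\tau\Big)f_2^\tau f_1+\frac1\tau f_1^{1+\tau}\Big\}.
\]
Put
\[
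\ell_i(y,u)=\int f_i(\cdot;u)^{1+\tau}-\Big(1+\frac1\tau\Big)f_i(y;u)^\tau,\qquad
g_i(u,u')=2d_\gamma\big(f_i(\cdot;u),f_i(\cdot;u')\big),
\]
and $L(u)=\sum_i\ell_i(Y_i,u_i)$ for $u\in\cV$. A minimum DPD estimator (MDPDE) is any measurable
$\widehat\theta$ for which $\widehat u=X(\widehat\theta-\theta_0)$ satisfies
\begin{equation}\label{E:mdpde}
L(\widehat u)\le\inf_{\cV}L+1/n .
\end{equation}
This includes every global minimizer. The tolerance covers samples for which the infimum is not attained.

For a vector $u$ of any length, let $m(u)=\sum_l\min(u_l^2,1)$, the sum being over its scalar coordinates.
Let $[u]_M$ be the vector obtained by clipping each coordinate to $[-M,M]$.
We assume the following.
\begin{itemize}
\item[(B1)] The functions $\ell_i(y,\cdot)$ and $g_i$ are five times continuously differentiable.
They and these derivatives are bounded by a constant $K$, for all $i$ and $y$.
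\item[(B2)] For some $c_0>0$ and all $u\in\cV$, we have
$\sum_i d_\tau(f_i(\cdot;0),f_i(\cdot;u_i))\ge c_0\,m(u)$.
\item[(B3)] Let $\omega_{i,M}(y)=\sup\{|\ell_i(y,u)-\ell_i(y,u')|:[u]_M=[u']_M\}$. Then
$E_0\,\omega_{i,M}(Y_i)\le\omega(M)$ for all $i$, where $\omega(M)\to0$ as $M\to\infty$.
\end{itemize}
Condition (B2) is an identifiability condition, and (B3) says that the loss has limits at infinity.
In the examples of Sections \ref{S:normal} and \ref{S:glm} both hold observation by observation,
so they do not restrict the leverages.

With $\psi_i=\nabla\ell_i(Y_i,0)$, $J_i=E_0\nabla^2\ell_i(Y_i,0)$ and
$A_i=\frac12\nabla_u^2g_i(u,0)|_{u=0}$, define
\[
\Psi=\sum_iX_i^TJ_iX_i,\qquad \Omega=\sum_iX_i^T\Cov_0(\psi_i)X_i,\qquad A=\sum_iX_i^TA_iX_i .
\]
These are the matrices $\Psi_n^\tau$, $\Omega_n^\tau$ and $A_n^\gamma$ of \citet{GB18},
up to scalar factors that cancel below. We do not assume that they converge.

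\section{Testing Simple Hypothesis}

The DPD test statistic for $H_0:\theta=\theta_0$ is
\[
T_\gamma=\sum_{i=1}^n g_i(\widehat u_i,0).
\]
Let $\zeta_1\ge\cdots\ge\zeta_p$ be the eigenvalues of $A\Psi^{-1}\Omega\Psi^{-1}$.
The reference variable is $Q^*=\sum_{j\le p}\zeta_jZ_j^2$, where the $Z_j$ are independent standard normal.

\subsection{Asymptotic Properties}

We allow the true distributions to differ from the null model. Let the $Y_i$ be independent, and let
$\varepsilon_i$ be the total variation distance between the law of $Y_i$ and $f_i(\cdot;0)$. Put
\[
s_*=s+\sum_{i=1}^n\varepsilon_i^2,\qquad \Delta=s_*+\sqrt{s_*}.
\]
Under $H_0$ we have $s_*=s$. Call $\varphi:\R\to\R$ a test function if its first three derivatives are bounded by one.

\begin{theorem}\label{T:simple}
Assume (B1)--(B3). There is a constant $C$, depending only on $q$, $K$, $c_0$ and $\omega(\cdot)$,
such that for all $n$, $p$ and $X$ and all test functions $\varphi$,
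\[
\big|E\varphi(T_\gamma/\sqrt p)-E\varphi(Q^*/\sqrt p)\big|\le C\Delta/\sqrt p .
\]
If $\zeta_p\ge c_1>0$, then, with $C$ depending also on $c_1$,
\[
\sup_t\big|P(T_\gamma\le t)-P(Q^*\le t)\big|\le C(\Delta/\sqrt p)^{1/7}.
\]
\end{theorem}

Note that $\Delta/\sqrt p\to0$ exactly when $s_*/\sqrt p\to0$.
In the next two corollaries, the constants in the assumptions do not depend on $n$, and $\zeta_p\ge c_1$.

\begin{corollary}
Under $H_0$, the Kolmogorov distance between $T_\gamma$ and $Q^*$ tends to zero if $s=o(\sqrt p)$.
For balanced designs it suffices that $p=o(n^{2/3})$.
\end{corollary}

For fixed $p$, the condition is equivalent to Huber's condition $\max_ih_i\to0$.
For growing $p$, it allows $o(\sqrt p)$ observations of arbitrary leverage.

\subsection{Robustness Properties}

The level influence function describes the first-order effect of a point contamination.
Theorem \ref{T:simple} controls all contaminations of a given size at once.

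\begin{corollary}
Suppose $s=o(\sqrt p)$ and $\epsilon_n=o(p^{1/4}n^{-1/2})$. Then the test that rejects above the
$(1-\alpha)$-th quantile of $Q^*$ has rejection probability $\alpha+o(1)$, uniformly over all
distributions with $\max_i\varepsilon_i\le\epsilon_n$.
\end{corollary}

This covers gross error models in which each observation has its own arbitrary contaminating distribution.

\section{Testing Composite Hypothesis}

Let $\Theta_0$ be an affine subspace of $\R^p$ of codimension $r\ge1$ that contains $\theta_0$,
and consider $H_0:\theta\in\Theta_0$. The restricted MDPDE $\widetilde u$ is defined by
(\ref{E:mdpde}) with $\cV_0=X(\Theta_0-\theta_0)$ in place of $\cV$. The test statistic is
\[
S_\gamma=\sum_{i=1}^ng_i(\widehat u_i,\widetilde u_i).
\]
Let the columns of $N$ be a basis of $\Theta_0-\theta_0$, and put
\[
P_0=N(N^T\Psi N)^{-1}N^T,\qquad B=\Psi^{-1}-P_0 .
\]
The matrix $B$ has rank $r$. Now let $\zeta_1\ge\cdots\ge\zeta_r$ be the $r$ largest eigenvalues of
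$AB\Omega B$, and let $Q^*=\sum_{j\le r}\zeta_jZ_j^2$.

\begin{theorem}\label{T:comp}
Assume (B1)--(B3). With constants as in Theorem \ref{T:simple}, for all test functions $\varphi$,
\[
\big|E\varphi(S_\gamma/\sqrt r)-E\varphi(Q^*/\sqrt r)\big|\le C\Delta/\sqrt r .
\]
If $\zeta_r\ge c_1>0$, then $\sup_t|P(S_\gamma\le t)-P(Q^*\le t)|\le C(\Delta/\sqrt r)^{1/7}$.
\end{theorem}

Theorem \ref{T:simple} is the case $r=p$, $P_0=0$. The lower bound on $\zeta_r$ holds whenever $A$ and
$\Omega$ dominate a fixed positive multiple of $X^TX$. As in \citet{GB18}, the weights $\zeta_j$ are
evaluated at the true null parameter.

\begin{remark}
Consider any I-NH model of fixed dimension for which the bounds in (B1) hold near $\theta_0$ and the
eigenvalues of $\Psi/n$ are bounded away from zero. Restrict $\theta$ to a small open box around $\theta_0$,
and map the box onto $\R^p$ by rescaled inverse hyperbolic tangents. Then (B1)--(B3) hold with $X_i=I_p$ and
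$s=p^2/n$. With probability tending to one, the minimizer over the box is the consistent root.
Smooth nonlinear restrictions can first be made linear by a local change of coordinates.
For such models we thus recover Theorems 1 and 6 of \citet{GB18}, without needing the matrices to converge.
\end{remark}

\section{Application (I): Normal Linear Regression}\label{S:normal}

Let $Y_i\sim N(x_i^T\beta,\sigma^2)$ with $\sigma$ known, and fix $\tau>0$ and $\gamma>0$.
Then $q=1$ and the $h_i$ are the usual leverages. Put $e_i=(x_i^T\beta_0-Y_i)/\sigma$ and
$u_i=x_i^T(\beta-\beta_0)/\sigma$. Up to an additive constant and a positive factor, the loss is
$\rho(e_i+u_i)$, where
\[
\rho(x)=(1-e^{-\tau x^2/2})/\tau,\qquad \psi(x)=\rho'(x)=xe^{-\tau x^2/2}.
\]
For $Z\sim N(0,1)$, let
\[
a=E\psi'(Z)=(1+\tau)^{-3/2},\qquad v=\frac{E\psi(Z)^2}{a^2}=\frac{(1+\tau)^3}{(1+2\tau)^{3/2}} .
\]
A Gaussian integral gives
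\begin{equation}\label{E:normalT}
\frac{T_\gamma}{\zeta_\gamma}=\frac1v\sum_{i=1}^nG_\kappa(\widehat u_i),\qquad
G_\kappa(u)=\frac2\kappa\big(1-e^{-\kappa u^2/2}\big),\qquad \kappa=\frac\gamma{1+\gamma},
\end{equation}
where $\zeta_\gamma=(\sqrt{2\pi}\sigma)^{-\gamma}(1+\gamma)^{-1/2}v$.
Conditions (B1)--(B3) hold for every design: $d_\tau$ is a multiple of
$G_{\tau/(1+\tau)}(u)\asymp m(u)$, and $\omega_{i,M}\le C\exp\{-\tau(M-|e_i|)_+^2/2\}$.
The reference variable is $\zeta_\gamma\chi^2_p$.

\subsection{A Necessary and Sufficient Condition}

We take the MDPDE to be regression equivariant. This can always be arranged, by applying it to the least
squares residuals and adding back the least squares estimate.
Along a sequence of designs, we say that the chi-square approximation holds for $\gamma$ if, under $H_0:\beta=\beta_0$,
\[
\sup_t\big|P(T_\gamma/\zeta_\gamma\le t)-P(\chi^2_p\le t)\big|\to0 .
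\]

\begin{theorem}\label{T:iff}
Fix $\tau>0$. For an arbitrary sequence of designs of full column rank, the following are equivalent.

\noindent(i) $s=o(\sqrt p)$.

\noindent(ii) The chi-square approximation holds for every $\gamma>0$.

\noindent(iii) The chi-square approximation holds for two distinct values of $\gamma>0$.
\end{theorem}

Since $s\ge p^2/n$, no design makes (ii) true unless $p=o(n^{2/3})$.

\subsection{The Level at the Boundary}

Define
\begin{equation}\label{E:c}
c(\gamma,\tau)=\frac{3v(1+\tau+\tau^2)}{(1+\tau)(1+2\tau)}
-\frac{2\{(1+\tau)(1+2\tau)\}^{3/2}}{(1+3\tau)^{5/2}}-1-\frac{3v\gamma}{4(1+\gamma)} .
\end{equation}

\begin{theorem}\label{T:bias}
Suppose that $H_0$ holds and $\max_ih_i\to0$.

\noindent(i) If $s\to\infty$, then, with $\psi(e)=(\psi(e_i))_{i\le n}$,
\[
\frac{T_\gamma}{\zeta_\gamma}=\frac{|H\psi(e)|^2}{a^2v}+c(\gamma,\tau)\,s+o_P(s).
\]

\noindent(ii) If $s/\sqrt p\to\lambda\in(0,\infty)$, then $(T_\gamma/\zeta_\gamma-p)/\sqrt{2p}$ converges in law to
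$N(c(\gamma,\tau)\lambda/\sqrt2,\,1)$. Hence the level of the nominal $\alpha$-test tends to
$1-\Phi(z_{1-\alpha}-c(\gamma,\tau)\lambda/\sqrt2)$, where $z_{1-\alpha}=\Phi^{-1}(1-\alpha)$.

\noindent(iii) If $s/\sqrt p\to\infty$, the level tends to $0$ when $c(\gamma,\tau)<0$, and to $1$ when $c(\gamma,\tau)>0$.
\end{theorem}

\begin{corollary}\label{C:diag}
If $0<\gamma=\tau\le1$, then $c(\gamma,\tau)<0$. For these tests, and for designs with $\max_ih_i\to0$,
the chi-square approximation holds if and only if $s=o(\sqrt p)$.
\end{corollary}

\begin{remark}
The word ``two'' in Theorem \ref{T:iff} cannot be replaced by ``one''. We have
$c(\gamma,1)\approx0.391-1.155\,\gamma/(1+\gamma)$, which vanishes at a point $\gamma\approx0.51$.
For that $\gamma$, Theorem \ref{T:bias}(ii) shows that the approximation survives when $s/\sqrt p\to\lambda$.
For any $\gamma$, the same result shows that subtracting $c(\gamma,\tau)s$ from $T_\gamma/\zeta_\gamma$
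restores the level at the boundary.
\end{remark}

\section{Application (II): Generalized Linear Model}\label{S:glm}

In logistic regression, suppose that the true linear predictors $x_i^T\beta_0$ are uniformly bounded.
No bound is placed on the fitted ones. If $\pi(\cdot)$ is the logistic function, then positive powers of $\pi$ and
$1-\pi$ have bounded derivatives of every order and have limits at $\pm\infty$. This gives (B1) and (B3) for
$\tau,\gamma>0$. The DPD between two Bernoulli laws is continuous in their success probabilities,
positive off the diagonal, and locally quadratic at interior points. This gives (B2) and the lower bound on $\zeta_r$.
So Theorem \ref{T:comp} applies to every linear hypothesis under every fixed design.

The same reasoning covers normal regression with an unknown $\sigma$ that ranges over a bounded open interval
away from zero. Write $\sigma$ as a rescaled hyperbolic tangent of a second index. Then $q=2$, and $h_i$ is the
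usual leverage plus $1/n$, so the order of $s$ is unchanged.
Poisson regression with the log link satisfies (B1) only on bounded sets of indices.
It is covered in fixed dimension, with bounded covariates, by Remark 1, but not in growing dimension.

\section{Conclusions}

The validity of the DPD test is governed by one computable number, the sum of the squared leverages.
The condition $s=o(\sqrt r)$ is sufficient under (B1)--(B3), and it is exact for simple hypotheses in normal regression.

Some questions remain. When $r$ is much smaller than $p$, we have proved only sufficiency, and particular
hypotheses may tolerate a larger $s$. We do not claim that the exponent $1/7$ in the Kolmogorov bounds is optimal.
We have also not determined how far the corrected statistic of Remark 2 remains valid beyond $s=O(\sqrt p)$.

\section*{Supplementary Material}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

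\section{Notation and Standard Results}

After a linear change of parameter, $X^TX=I_p$ and $H=XX^T$. The Euclidean norm is $|\cdot|$, the maximum norm is
$|\cdot|_\infty$, and the operator norm is $\|\cdot\|$. Let $s_3=\sum_ih_i^3\le qs$.
The symbols $\lesssim$ and $O(\cdot)$ hide constants that do not depend on $n$, $p$, $X$ or the laws of the $Y_i$.
A random vector $y$ is called subgaussian if $E\exp\ip yb\le\exp(C|b|^2)$ for all $b$, with such a constant $C$.

Fix a smooth, odd, nondecreasing function $\chi$ with $|\chi|\le2$, equal to the identity on $[-1,1]$ and constant on
$[2,\infty)$. It acts on vectors coordinatewise, and $|\chi(x)|^2\le4m(x)$. If $F$ and its first two derivatives are bounded, then
\begin{equation}\label{E:taylor}
F(b+x)=F(b)+\nabla F(b)\chi(x)+O(m(x))\qquad\text{for all }b,x .
\end{equation}

Besides the inequalities of Hoeffding, Efron--Stein and Paley--Zygmund, and the Gaussian Poincar\'e inequality, we use four results.
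\begin{itemize}
\item[(R1)] \citep[Theorem 8.1.6]{V18} Let a process $W$ have subgaussian increments with respect to a pseudometric
$\varrho$, with covering numbers $\mathcal N(t)$. With probability at least $1-2e^{-x^2}$, its oscillation is at most
$C\{\int_0^\infty\sqrt{\log\mathcal N(t)}\,dt+x\operatorname{diam}_\varrho\}$.
\item[(R2)] \citep[Theorem 6.7]{BLM13} Let $F$ be a function of independent variables, and let $F_j$ be its infimum over the
$j$-th variable. If $\sum_j(F-F_j)^2\le b$ everywhere, then $P(F-EF>t)\le e^{-t^2/(2b)}$.
\item[(R3)] (Sauer--Shelah) On a space of dimension $D$, the indicators of positivity of $k$ affine functions take at most
$\sum_{j\le D}\binom kj\le x^{-D}e^{xk}$ joint values, for any $0<x\le1$.
\item[(R4)] \citep{Sidak67} For a centered Gaussian vector $(G_l)$, we have
$P(\max_l|G_l|\le t)\ge\prod_lP(|G_l|\le t)$.
\end{itemize}

\section{A Uniform Deviation Inequality}

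\begin{proposition}\label{P:dev}
Let $\cU$ be a subspace of $\cV$, and let $W$ be a process on $\cU$ of one of the following two types.

\noindent(a) $W(d)=\sum_iW_i(d_i)$, where the $W_i$ are independent centered random functions on $\R^q$ with
$W_i(0)=0$ and $\nabla W_i(0)=0$. They and their first three derivatives are bounded by a constant, and $W_i(x)$ depends only on
$[x]_M$, for a constant $M\ge2$.

\noindent(b) $W(d)=\ip y{\chi(d)}$, where $y$ is subgaussian and orthogonal to $\cU$.

\noindent Then, for every $\delta>0$,
\[
E\sup_{d\in\cU}\{|W(d)|-\delta m(d)\}\le C_\delta\{s_3+\min(1,\sqrt s)\}.
\]
\end{proposition}

In this section, $l$ indexes the $nq$ scalar coordinates. Let $x_l^T$ be the rows of a matrix whose columns form an orthonormal
basis of $\cU$. Thus $\sum_lx_lx_l^T=I$, and each $d\in\cU$ has the form $d_l=x_l^T\beta$.
The numbers $\bar h_l=|x_l|^2$ satisfy $\sum_l\bar h_l^3\le s_3$ and $\max_l\bar h_l\le\sqrt s$.
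We write $d_\cC$ for the restriction of $d$ to a set $\cC$ of coordinates.

The first step is to show that one random set, drawn without knowledge of $d$, has a reasonable chance of containing
the very large coordinates of $d$.

\begin{lemma}\label{L:cont}
For $0<\pi<1/2$ there is a constant $K_\pi$ with the following property. For each $k\ge s_3$ there is a probability
distribution $\Pi$ on sets $\cC$ of coordinates such that, for every $d\in\cU$ with $m(d)\le k$,
\[
\Pi\big\{\cC:\ |\cC|\le K_\pi k,\ |d_{\cC^c}|^2\le16k\big\}\ge\tfrac14e^{-4\pi k}.
\]
\end{lemma}

\begin{proof}
Fix $\nu>0$. Let $R$ contain each coordinate independently with probability $\pi$, and put
\[
\Sigma=\nu I+\sum_{l\in R}x_lx_l^T,\qquad \lambda_l=x_l^T\Sigma^{-1}x_l .
\]
Given $R$, draw $b\sim N(0,\Sigma^{-1})$. Let $\Pi_\nu$ be the law of
$\cC=\{l:\lambda_l>1\text{ or }|x_l^Tb|>1\}$.

Now fix $d=(x_l^T\beta)$ with $m(d)\le k$, and let $\cS=\{l:|d_l|>1\}$. Define a second law $P'$ for $(R,b)$ as follows.
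Take $R=R'\setminus\cS$, where $R'$ has the original law of $R$, and then draw $b\sim N(\beta,\Sigma^{-1})$.
Since $|\cS|+|d_{\cS^c}|^2=m(d)$, the relative entropy of $P'$ with respect to the original law is
\begin{equation}\label{E:KL}
|\cS|\log\frac1{1-\pi}+\frac\pi2|d_{\cS^c}|^2+\frac\nu2|\beta|^2\le2\pi k+\frac\nu2|\beta|^2 .
\end{equation}

Under $P'$ and given $R$, we have $x_l^Tb\sim N(d_l,\lambda_l)$. If $|d_l|>2$, Chebyshev's inequality gives
$P'(l\notin\cC)\le4/d_l^2$. Hence $E'|d_{\cC^c}|^2\le4k$. At most $4k$ coordinates have $|d_l|>1/2$.
Applying the sixth moment bound to the others,
\[
E'|\cC|\le4k+C\sum_{l\notin\cS}E'\min(\lambda_l,1)^3 .
\]
Let $\lambda_l^-$ be the value of $\lambda_l$ when $l$ is removed from $R$. It is independent of the event $\{l\in R\}$,
and on that event $\lambda_l=\lambda_l^-/(1+\lambda_l^-)\le1$. Always
$\min(\lambda_l,1)\le2\lambda_l^-/(1+\lambda_l^-)$. Therefore
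\[
\sum_{l\notin\cS}E'\min(\lambda_l,1)^3\le\frac8\pi E'\sum_{l\in R}\lambda_l^3 .
\]
Let $D_0$ be the number of eigenvalues of $\Sigma$ below $\pi/2$, and let $\lambda_l'$ be the contribution of their
eigenvectors to $\lambda_l$. Then $\lambda_l\le2\bar h_l/\pi+\lambda_l'$ and $\sum_{l\in R}\lambda_l'\le D_0$,
with $\lambda_l'\le1$ for $l\in R$. So $\sum_{l\in R}\lambda_l^3\le32s_3/\pi^3+4D_0$.

Deleting $\cS$ from $R'$ changes $\Sigma$ by a matrix of rank at most $k$. By interlacing,
\[
D_0\le k+(2/\pi)^4\tr\Big\{\sum_l(1_{l\in R'}-\pi)x_lx_l^T\Big\}^4 .
\]
On expanding the fourth power, only terms with paired indices have nonzero mean. The expected trace is thus at most
$3\sum_{l,j}\bar h_l\bar h_j(x_l^Tx_j)^2\le3s_3$. Here we used $2\bar h_l\bar h_j\le\bar h_l^2+\bar h_j^2$ and
$\sum_j(x_l^Tx_j)^2=\bar h_l$. It follows that $E'|\cC|\le K_\pi k/4$ for a suitable $K_\pi$.

By Markov's inequality, the event $\mathcal E$ in the lemma has $P'(\mathcal E)\ge1/2$.
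The relative entropy (\ref{E:KL}) is at least $P'(\mathcal E)\log\{1/\Pi_\nu(\mathcal E)\}-\log2$.
Hence $\Pi_\nu(\mathcal E)\ge\frac14\exp(-4\pi k-\nu|\beta|^2)$.
There are finitely many sets $\cC$, so $\Pi_\nu$ converges along some sequence $\nu\to0$. Take $\Pi$ to be the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:dev}]
We first prove that, for all $k\ge C_\delta(1+s_3)$,
\begin{equation}\label{E:tail}
P\Big(\sup_{m(d)\le k}|W(d)|>\delta k/2\Big)\le8e^{-c_\delta k}.
\end{equation}
Let $\mu=s_3/k\le1$. The number $\pi$ is chosen in Step 3.

\emph{Step 1: a decomposition.} Fix $\cC$ with $|\cC|\le K_\pi k$, and let
\[
\mathcal D=\{d\in\cU:m(d)\le k,\ |d_{\cC^c}|^2\le16k\}.
\]
Diagonalize the quadratic form $|d_\cC|^2$ on $\cU$. By H\"older's inequality, its trace satisfies
$\sum_{l\in\cC}\bar h_l\le|\cC|^{2/3}s_3^{1/3}$. So the span $\cU'$ of the eigenvectors with eigenvalue above $1/2$ has dimension
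$D\le C_\pi k\mu^{1/3}$. Write $d=d'+d''$ with $d'\in\cU'$ and $d''\perp\cU'$.
The same eigenvectors diagonalize $|d_{\cC^c}|^2$. Thus, for $d\in\mathcal D$,
\[
|d'_{\cC^c}|^2\le16k,\qquad |d''|^2\le32k .
\]

Let $\mathcal F$ be the class of functions $F:\R^q\to\R$ that depend only on $[x]_M$ and are bounded by one together with
their first two derivatives. (In case (b), take $M=2$.) Define a pseudometric on $\mathcal D$ by
\[
\varrho(d,\bar d)^2=\sum_i\sup_{F\in\mathcal F}\big|F(d_i)-F(\bar d_i)-\nabla F(0)(d_i''-\bar d_i'')\big|^2 .
\]
The increments of $W$ are subgaussian with respect to $\varrho$. In case (a) this follows from Hoeffding's inequality.
In case (b) it follows from $W(d)=\ip y{\chi(d)-d''}$. Also $\varrho(d,0)^2\lesssim m(d)+|d''|^2\lesssim k$.
The constants in these statements do not depend on $\pi$.

\emph{Step 2: covering numbers.} Fix $0<t\le1$. We partition $\mathcal D$ in three stages.

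First take a maximal subset of the ball $\{b\in\cU:|b|^2\le32k\}$ whose points are more than $t$ apart in $|\cdot|_\infty$.
Let it have $\mathcal N_1$ points. The cubes of half-width $t/2$ around them are disjoint.
Let $G$ be a standard Gaussian vector in $\cU$, and let $\lambda>0$. By symmetry and Jensen's inequality,
$\lambda G$ falls in each cube with probability at least $e^{-16k/\lambda^2}P(|\lambda G|_\infty\le t/2)$.
For a standard normal $Z$ we have $-\log P(|Z|\le x)\lesssim x^{-6}$ for all $x>0$. So (R4) gives
\[
\log\mathcal N_1\lesssim k\lambda^{-2}+s_3\lambda^6t^{-6}\lesssim k\mu^{1/4}t^{-3/2}
\qquad\text{for }\lambda^8=t^6/\mu .
\]
Assign to each $d$ a point $b$ of this set with $|d''-b|_\infty\le t$.

Second, given $b$, classify $d'\in\cU'$ by comparing each $d'_l+b_l$, $l\in\cC$, with the points of a grid of mesh at most $t$ on $[-M,M]$.
By (R3) with $x=\mu^{1/4}$, the logarithm of the number of classes is at most a constant times
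$D\log(1/\mu)+\mu^{1/4}|\cC|/t\le C_\pi k\mu^{1/4}/t$.

Third, cover the vectors $d'_{\cC^c}$ by Euclidean balls of radius $t\sqrt k$.
They lie in a ball of radius $4\sqrt k$ and dimension at most $D$, so $(9/t)^D$ balls suffice.

The resulting partition has at most $\exp(C_\pi k\mu^{1/4}t^{-3/2})$ cells. Let $d$ and $\bar d$ lie in one cell, and let $F\in\mathcal F$.
The mean value theorem gives
\[
|F(d_i)-F(d_i'+b_i)-\nabla F(0)(d_i''-b_i)|\lesssim t\,\{m(d_i)^{1/2}+|d_i''-b_i|\}.
\]
The squares of these bounds sum to $O(t^2k)$, and the same holds for $\bar d$. Moreover
\[
\sum_i\sup_{F}|F(d_i'+b_i)-F(\bar d_i'+b_i)|^2\lesssim\big|[d'+b]_M-[\bar d'+b]_M\big|^2\le t^2|\cC|+4t^2k .
\]
Thus each cell has $\varrho$-diameter at most $C_\pi t\sqrt k$. Since $t^{-3/4}$ is integrable at zero,
the entropy integral of $\mathcal D$ is at most $C_\pi k\mu^{1/8}$.

\emph{Step 3: averaging over $\cC$.} By (R1), with probability at least $1-2e^{-x^2}$,
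\[
\sup_{\mathcal D}|W|\le C_\pi k\mu^{1/8}+C_1x\sqrt k ,
\]
where $C_1$ does not depend on $\pi$. Take $x^2=8\pi k$, and fix $\pi$ so small that the second term is at most $\delta k/4$.
Then take $k/s_3$ so large that the first term is at most $\delta k/4$.
Call $\cC$ bad if $|\cC|\le K_\pi k$ and $\sup_{\mathcal D}|W|>\delta k/2$.
Each fixed $\cC$ is bad with probability at most $2e^{-8\pi k}$.
On the event in (\ref{E:tail}), Lemma \ref{L:cont} shows that the bad sets have $\Pi$-measure at least $\frac14e^{-4\pi k}$.
Markov's inequality now gives (\ref{E:tail}) with $c_\delta=4\pi$.

\emph{Step 4: expectations.} Let $\Xi\ge0$ be the supremum in the proposition. If $\Xi>x$, then the event in (\ref{E:tail}) occurs for
some $k=2^jx/\delta$, $j\ge0$. Hence $P(\Xi>x)\le C_\delta e^{-c_\delta'x}$ for $x\ge C_\delta(1+s_3)$, and
$(E\Xi^2)^{1/2}\le C_\delta(1+s_3)$. By the Cauchy--Schwarz inequality, it remains to show that $P(\Xi>0)\le C_\delta s$ for small $s$.

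Fix $0<t\le1$, and suppose $|d|_\infty\ge t$. Shrinking $d$ until its largest coordinate has size $t$ shows that
$m(d)\ge t^2/\max_l\bar h_l\ge t^2/\sqrt s$. By (\ref{E:tail}) at dyadic values of $k$, the probability that
$|W(d)|>\delta m(d)$ for some such $d$ is at most $C_{\delta,t}\,s$.

Suppose instead that $|d|_\infty<t$. In case (b), $W(d)=\ip yd=0$. In case (a),
$|W(d)|\le(\|\Upsilon\|/2+Ct)m(d)$, where $\Upsilon=\sum_iX_i^T\nabla^2W_i(0)X_i$.
By independence, $E\tr\Upsilon^2\lesssim s$. Choose $t$ with $Ct\le\delta/2$, and note that $P(\|\Upsilon\|>\delta)\le C_\delta s$.
\end{proof}

\section{Functions of the Linearized Estimator}

Let $\widetilde\psi_i=\psi_i-E\psi_i$ and $\eta=X^T\widetilde\psi$. A \emph{linear field} is a vector $z=XD\eta$ with
$D$ nonrandom and $\|D\|\lesssim1$, or a bounded number of these stacked observation by observation.
Then $z_i=\sum_jB_{ij}\widetilde\psi_j$ for a nonrandom block matrix $\mathbf B=(B_{ij})$ satisfying
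\[
\|\mathbf B\|\lesssim1,\qquad\|B_{ij}\|\lesssim\sqrt{h_ih_j},\qquad\sum_j(\|B_{ij}\|^2+\|B_{ji}\|^2)\lesssim h_i .
\]
By Hoeffding's inequality, $E|z_i|^j\lesssim h_i^{j/2}$ for each fixed $j$.
The vector $z_i^-=z_i-B_{ii}\widetilde\psi_i$ is centered and independent of $Y_i$, and $|z_i-z_i^-|\lesssim h_i$.

\begin{lemma}\label{L:field}
Let $z$ be a linear field, and let $y_i=F_i(Y_i,z_i)$. Assume that $F_i$ and its derivatives in the second argument are uniformly
bounded, up to order two in (i) and (ii) and up to order four in (iii).

\noindent(i) The vector $y-Ey$ is subgaussian.

\noindent(ii) If $F_i$ is $\R^q$-valued, $F_i(\cdot,0)=0$ and $E\nabla F_i(Y_i,0)=O(\varepsilon_i)$, then
$|Ey|^2+E|Hy|^2\lesssim s_*$.

\noindent(iii) If $F_i$ is real-valued, $F_i(\cdot,0)=0$, $\nabla F_i(\cdot,0)=0$ and $E\nabla^2F_i(Y_i,0)=O(\varepsilon_i)$, then
$|E\sum_iy_i|\lesssim s_*$ and $\Var(\sum_iy_i)\lesssim s_*$.
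\end{lemma}

\begin{proof}
(i) Replace $Y_j$ by any other value. Each $z_i$ moves by $B_{ij}$ times one bounded vector.
Move the $z_i$ first, and then the first argument of $F_j$. With $b_i'=\nabla F_i(Y_i,z_i)^Tb_i$, the change in $\ip by$ is at most a constant times
\[
|(\mathbf B^Tb')_j|+\sum_i|b_i|\,\|B_{ij}\|^2+|b_j| .
\]
The matrix $(\|B_{ij}\|^2)$ has bounded row and column sums, and hence a bounded norm.
So the squared changes sum to $O(|b|^2)$. Apply (R2) to $\pm\ip by$.

(ii) Let $\xi_i=\nabla F_i(Y_i,0)-E\nabla F_i(Y_i,0)$. Then $y_i=\xi_iz_i^-+O(h_i+\varepsilon_i^2+|z_i|^2)$.
The remainder vector has mean square $O(s_*)$, and the main term is centered. Also
\[
\sum_iX_i^T\xi_iz_i^-=\sum_{i\ne j}X_i^T\xi_iB_{ij}\widetilde\psi_j .
\]
Terms belonging to different unordered pairs are uncorrelated. So the mean square of this sum is at most a constant times
$\sum_{i,j}h_i\|B_{ij}\|^2\lesssim s$.

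(iii) Expand $F_i$ to third order at zero, with remainder $O(|z_i|^4)$, and substitute $z_i=z_i^-+B_{ii}\widetilde\psi_i$.
The terms linear in $z_i^-$ have mean zero. So the quadratic term has mean $O(\varepsilon_ih_i+h_i^2)$.
The third moments of $z_i^-$ are $O(\sum_j\|B_{ij}\|^3)$, so the cubic term has mean $O(h_i^2+\sum_j\|B_{ij}\|^3)$. Finally
\[
\sum_{i,j}\|B_{ij}\|^3\lesssim\sum_{i,j}(h_i+h_j)\|B_{ij}\|^2\lesssim s ,
\]
which bounds the mean. For the variance, argue as in (i) with $b_i'=\nabla F_i(Y_i,z_i)$.
Replacing $Y_j$ changes $\sum_iy_i$ by $O(|(\mathbf B^Tb')_j|+h_j+|z_j|^2)$.
Part (ii), applied to each stacked component of $b'$, gives $E|\mathbf B^Tb'|^2\lesssim s_*$.
The Efron--Stein inequality completes the proof.
\end{proof}

\section{Proof of Theorems \ref{T:simple} and \ref{T:comp}}

Write $\ell_i(u)$ for $\ell_i(Y_i,u)$, and let $J$ be the block diagonal matrix with blocks $J_i$. We have
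\[
E_0\{\ell_i(u)-\ell_i(0)\}=d_\tau(f_i(\cdot;0),f_i(\cdot;u))\ge0 .
\]
Hence $E_0\psi_i=0$, and (B2) gives $\Psi\succeq2c_0I$. By (B1), we also have $E\psi_i=O(\varepsilon_i)$ and
$E\nabla^2\ell_i(0)=J_i+O(\varepsilon_i)$.

Let $(\cU,P)$ be either $(\cV,\Psi^{-1})$ or $(\cV_0,P_0)$. In both cases $\|P\|\lesssim1$, and
\begin{equation}\label{E:orth}
y-JXPX^Ty\ \perp\ \cU\qquad\text{for every }y .
\end{equation}
The linearized estimator is the linear field $w=-XP\eta\in\cU$.

\begin{proposition}\label{P:exp}
Write the MDPDE over $\cU$ as $w+d$. Then $Em(d)\lesssim\Delta$. Moreover, for every linear field $z^*=XD\eta$ and all uniformly bounded
nonrandom $q\times q$ matrices $M_i$,
\[
E\Big|\sum_i(M_iz_i^*)^T\chi(d_i)\Big|\lesssim\Delta .
\]
\end{proposition}

\begin{proof}
Call a random vector $y$ \emph{negligible} if, for every $\delta>0$,
\[
E\sup_{x\in\cU}\{|\ip y{\chi(x)}|-\delta m(x)\}\le C_\delta\Delta .
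\]
Finite sums of negligible vectors are negligible. By the Cauchy--Schwarz inequality, $y$ is negligible if $E|y|^2\lesssim s_*$.
By Proposition \ref{P:dev}(b), it is negligible if it is subgaussian and orthogonal to $\cU$.
If $H_\cU$ is the projection onto $\cU$, then
\[
y=(I-H_\cU)(y-Ey)+(I-H_\cU)Ey+H_\cU y .
\]
So every vector covered by Lemma \ref{L:field}(ii) is negligible.

\emph{Step 1: the gradient at $w$.} Let $y_i=\nabla\ell_i(w_i)$ and $y_i^\circ=y_i-\psi_i-J_i\chi(w_i)$. Then
\begin{equation}\label{E:grad}
y=(\widetilde\psi+Jw)+E\psi+y^\circ+J\{\chi(w)-w\}.
\end{equation}
The first term is subgaussian, and it is orthogonal to $\cU$ by (\ref{E:orth}). The second and fourth have mean square $O(s_*)$.
Lemma \ref{L:field}(ii) applies to the third. Hence $y$ is negligible.

\emph{Step 2: a global lower bound.} Let
\[
\Gamma_i(b,x)=\ell_i(b+x)-\ell_i(b)-\nabla\ell_i(b)^T\chi(x),
\]
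so that
\begin{equation}\label{E:basic}
L(w+x)-L(w)=\sum_i\Gamma_i(w_i,x_i)+\ip y{\chi(x)} .
\end{equation}
Applying (\ref{E:taylor}) to $\nabla\ell_i$ gives $\nabla_b\Gamma_i(b,x)=O(m(x))$. Therefore
\begin{equation}\label{E:shift}
\sum_i|\Gamma_i(w_i,x_i)-\Gamma_i(0,x_i)|\lesssim\sum_i|w_i|m(x_i)\le\delta m(x)+C_\delta\sum_i|w_i|^6 ,
\end{equation}
and $E\sum_i|w_i|^6\lesssim s_3$.

Fix $M\ge2$ with $\omega(M)\le c_0/4$. Let $\phi:\R^q\to[0,1]$ be smooth, equal to zero on $[-1,1]^q$ and to one outside $[-M,M]^q$.
Then $\phi\le m$. Put
\[
\Gamma_i^\flat(x)=\ell_i(M\chi(x/M))-\ell_i(0)-\psi_i^T\chi(x)-\omega_{i,M}(Y_i)\phi(x).
\]
The point $M\chi(x/M)$ equals $x$ on $[-M,M]^q$, and it always has the same clipped value as $x$. Hence
\begin{equation}\label{E:flat}
\Gamma_i(0,x)-2\omega_{i,M}(Y_i)\phi(x)\le\Gamma_i^\flat(x)\le\Gamma_i(0,x).
\end{equation}
By (B2) and (B3), $\sum_iE_0\Gamma_i^\flat(x_i)\ge(c_0/2)m(x)$ for $x\in\cU$.
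Since $|\Gamma_i^\flat|\lesssim m$, replacing $E_0$ by $E$ changes this sum by at most
$C\sum_i\varepsilon_im(x_i)\le\delta m(x)+C_\delta\sum_i\varepsilon_i^2$.
The functions $\Gamma_i^\flat-E\Gamma_i^\flat$ satisfy the conditions of Proposition \ref{P:dev}(a), with $2M$ in place of $M$.

Combining these facts with Step 1, and taking $\delta$ small, we obtain
\[
L(w+x)-L(w)\ge(c_0/4)m(x)-\Xi\quad\text{for all }x\in\cU,\qquad E\Xi\lesssim\Delta .
\]
At $x=d$ the left side is at most $1/n\le s$. This proves $Em(d)\lesssim\Delta$.
Consequently $E|\ip{y'}{\chi(d)}|\lesssim\Delta$ for every negligible $y'$.

\emph{Step 3: the estimating equation.} Let $y_i^*=M_iz_i^*$ and $z=XPX^Ty^*$. Then $z$ is a linear field with values in $\cU$.
The vector $y^*-Jz$ is subgaussian and orthogonal to $\cU$, and so is negligible.
It therefore suffices to bound $\ip{Jz}{\chi(d)}$.

The Hessian of $L$ is bounded, so (\ref{E:mdpde}) implies $|\ip z{\nabla L(w+d)}|\lesssim|z|/\sqrt n$.
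The mean of this bound is $O(\sqrt{p/n})=O(\sqrt s)$. Let $y_i'=\{\nabla^2\ell_i(w_i)-J_i\}\chi(z_i)$.
By (\ref{E:taylor}), and since $|z_i-\chi(z_i)|\lesssim|z_i|^3$,
\begin{equation}\label{E:stat}
\ip z{\nabla L(w+d)}=\ip zy+\ip{Jz}{\chi(d)}+\ip{y'}{\chi(d)}
+O\Big(\sum_i\{|z_i|m(d_i)+|z_i|^3|\chi(d_i)|\}\Big).
\end{equation}
The remainder is $O(m(d)+\sum_i|z_i|^6)$. The vector $y'$ is negligible, by Lemma \ref{L:field}(ii) for the stacked field $(w,z)$.
Finally, (\ref{E:grad}) and $z\in\cU$ give
\[
\ip zy=\ip z{E\psi}+\sum_i\chi(z_i)^Ty_i^\circ+O\Big(\sum_i\{|z_i|^4+|w_i|^4\}\Big).
\]
The first term has mean square $O(|E\psi|^2)=O(s_*)$, and Lemma \ref{L:field}(iii) applies to the second.
So $E|\ip zy|\lesssim\Delta$, and (\ref{E:stat}) gives $E|\ip{Jz}{\chi(d)}|\lesssim\Delta$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:simple} and \ref{T:comp}]
Write $\widehat u=w+d$ and $\widetilde u=w^0+d^0$ as in Proposition \ref{P:exp}.
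The function $g_i$ is nonnegative and vanishes on the diagonal. So its second-order Taylor polynomial at the origin is
$(u-u')^TA_i(u-u')$. By (\ref{E:taylor}),
\begin{align*}
g_i(\widehat u_i,\widetilde u_i)={}&g_i(w_i,w_i^0)+2(w_i-w_i^0)^TA_i\{\chi(d_i)-\chi(d_i^0)\}\\
&+O\big(|w_i|^4+|w_i^0|^4+m(d_i)+m(d_i^0)\big).
\end{align*}
By Proposition \ref{P:exp}, the last two terms sum to a variable with mean absolute value $O(\Delta)$.
Lemma \ref{L:field}(iii) applies to $g_i(w_i,w_i^0)$ minus the quadratic form evaluated at $(\chi(w_i),\chi(w_i^0))$.
Removing the truncation costs $O(|w_i|^4+|w_i^0|^4)$. Since $w-w^0=-XB\eta$, we conclude that
\begin{equation}\label{E:L1}
E|S_\gamma-Q|\lesssim\Delta,\qquad Q=\eta^TBAB\,\eta .
\end{equation}

Next replace the $\widetilde\psi_i$ in $Q$, one at a time, by independent $N(0,\Cov_0(\psi_i))$ vectors. The final result has the law of $Q^*$.
Let $\Pi_B$ be the orthogonal projection onto the range of $B$, and let $h_i'=\tr(X_i\Pi_BX_i^T)$. Then $h_i'\le h_i$ and $\sum_ih_i'=r$.
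As a function of the $i$-th vector $x$, the quadratic form is $Q_i+2b_i^Tx+x^TK_ix$.
Here $(Q_i,b_i)$ is independent of $x$, $E|b_i|^3\lesssim(h_i')^{3/2}$, and $K_i$ is nonrandom with $\|K_i\|\lesssim h_i'$.
The two versions of $x$ are centered, and their covariances differ by $O(\varepsilon_i)$.
A second-order Taylor expansion of $\varphi$ at $Q_i/\sqrt r$ shows that the $i$-th replacement costs
$O(\varepsilon_ih_i'/\sqrt r+(h_i')^{3/2}/r)$. As $\sum_i(h_i')^{3/2}\le\sqrt{rs}$,
\begin{equation}\label{E:lind}
|E\varphi(Q/\sqrt r)-E\varphi(Q^*/\sqrt r)|\lesssim\Big(\sum_i\varepsilon_ih_i+\sqrt s\Big)\Big/\sqrt r .
\end{equation}
Together with (\ref{E:L1}), this gives the first assertion.

Suppose $\zeta_r\ge c_1$. Then $Q^*/\sqrt r$ falls in any interval of length $t\le1$ with probability $O(\sqrt t)$.
For $r\le2$, condition on all terms but one. For $r\ge3$, the density is uniformly bounded, because the characteristic function at $x$
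has modulus at most $(1+4c_1^2x^2/3)^{-3/4}$. Smoothing the indicator of a half-line at scale $t$ therefore bounds the Kolmogorov distance by
$C(t^{-3}\Delta/\sqrt r+\sqrt t)$. Take $t=(\Delta/\sqrt r)^{2/7}$ if this is at most one; otherwise there is nothing to prove.
\end{proof}

\section{Proof of Theorem \ref{T:iff}}

Theorem \ref{T:simple} shows that (i) implies (ii), and (ii) clearly implies (iii).
Suppose that (iii) holds for $\gamma'<\gamma$, but that $s\ge\lambda\sqrt p$ along a subsequence, for some $\lambda>0$.
With $\kappa'<\kappa$ as in (\ref{E:normalT}), let
\[
F(u)=G_{\kappa'}(u)-G_\kappa(u)=\int_0^{u^2}(e^{-\kappa'x/2}-e^{-\kappa x/2})\,dx,\qquad D=\sum_iF(\widehat u_i).
\]
The function $F$ increases with $|u|$, and it satisfies $F(u)\asymp\min(u^4,1)$ and $F'(u)^2\lesssim F(u)$.

By equivariance, $\widehat u=-He+b$, where $b$ is a function of $(I-H)e$ and hence is independent of $He$. Condition on $b$.
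Since $(He)_i\sim N(0,h_i)$, a shift can only make its absolute value stochastically larger. Thus
\[
E(D\mid b)\ge\sum_iEF((He)_i)\gtrsim s .
\]
The Gaussian Poincar\'e inequality gives $\Var(D\mid b)\le\sum_iE\{F'(\widehat u_i)^2\mid b\}\lesssim E(D\mid b)$.
As $s\ge\lambda$, the Paley--Zygmund inequality yields constants $c_2,c_3>0$ with $P(D\ge c_2\sqrt p)\ge c_3$ along the subsequence.

Let $U_\gamma=(T_\gamma/\zeta_\gamma-p)/\sqrt p$. By (iii), both $U_\gamma$ and $U_{\gamma'}$ are within $o(1)$ of
$(\chi_p^2-p)/\sqrt p$ in Kolmogorov distance. So they are tight, and $E(\arctan U_{\gamma'}-\arctan U_\gamma)\to0$.
But $U_{\gamma'}-U_\gamma=D/(v\sqrt p)$ is nonnegative, and is at least $c_2/v$ with probability at least $c_3$.
By tightness, the expectation stays bounded away from zero. This is a contradiction. \qed

\section{Proof of Theorem \ref{T:bias} and Corollary \ref{C:diag}}

We may take $\ell_i(u)=\rho(e_i+u)$, and we write $G=G_\kappa$. Let $\psi_i,\psi_i',\ldots$ denote $\psi(e_i),\psi'(e_i),\ldots$, and let
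$\xi_i=\psi_i'-a$. Then $w=-H\psi(e)/a$, $w_i=w_i^--h_i\psi_i/a$ and $Ew_i^2=vh_i$. Write $\widehat u=w+d$.

For part (i), the assumptions give $s_3+1=o(s)$. We write $\approx$ for equality up to $o_P(s)$.
Let $x$ be any random element of $\cV$ with $m(x)=O_P(s)$; by Proposition \ref{P:exp}, $d$ is one.
Since $\delta$ is arbitrary in Proposition \ref{P:dev} and in (\ref{E:shift}),
\begin{equation}\label{E:small}
W(x)\approx0,\qquad\sum_i|w_i|m(x_i)\approx0,\qquad\sum_i|w_i|^3|\chi(x_i)|\approx0,
\end{equation}
for each process $W$ of Proposition \ref{P:dev}. The last relation follows from the Cauchy--Schwarz inequality.

\emph{Step 1: the Newton step.} Let $y_i=\psi(e_i+w_i)$ and $y_i'=\{\psi'(e_i+w_i)-a\}\chi(w_i)$.
These vectors are odd functions of $e$. So they are centered, and they are subgaussian by Lemma \ref{L:field}(i).
By (\ref{E:small}), they may be replaced by $Hy$ and $Hy'$ in inner products with $\chi(x)$. Taylor's theorem gives
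\[
y_i=\psi_i+aw_i+\xi_iw_i+\tfrac12\psi_i''w_i^2+O(|w_i|^3),\qquad y_i'=\xi_iw_i+\psi_i''w_i^2+O(|w_i|^3),
\]
and $H\{\psi(e)+aw\}=0$.

Let $E_j$ denote integration over $e_j$. If $E_iU_i=0$ for all $i$, then
\[
E\Big|\sum_iU_i\Big|^2=\sum_iE|U_i|^2+\sum_{i\ne j}E\ip{U_i-E_jU_i}{U_j-E_iU_j}.
\]
For $U_i=X_i^T\xi_iw_i^-$, the cross terms vanish because $E\xi_i\psi_i=0$. The result is $vE\xi_1^2\sum_ih_i(h_i-h_i^2)$.
For $U_i=X_i^T\psi_i''(w_i^-)^2$, we have $E|U_i|^2\lesssim h_i^3$ and $E|U_i-E_jU_i|^2\lesssim h_i^2H_{ij}^2$. The result is $O(s_3)$.
Replacing $w_i^-$ by $w_i$ changes each of the two sums by a vector of mean square $O(s_3)$.
For the first sum, this holds because the $\xi_i\psi_i$ are independent and centered. Hence
\[
E|Hy-Hy'|^2=O(s_3),\qquad E|Hy|^2=\{vE\xi_1^2+o(1)\}s .
\]
Define $d^*=-Hy/a$. The map $e\mapsto|d^*|$ has a bounded Lipschitz constant, so $\Var|d^*|=O(1)$.
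Since $y$ is subgaussian, $E|d_i^*|^6\lesssim h_i^3$. Using $|t|^3\le\delta t^2+\delta^{-3}t^6$, we obtain
\begin{equation}\label{E:dstar}
|d^*|^2\approx\frac{vE\xi_1^2}{a^2}\,s,\qquad\sum_i|d_i^*|^3\approx0,\qquad|\chi(d^*)-d^*|^2\approx0 .
\end{equation}

\emph{Step 2: $d$ is close to $d^*$.} Let $\Lambda(t)=E\Gamma_1^\flat(t)$. Then $\Lambda(t)\gtrsim m(t)$ and $\Lambda(t)=at^2/2+O(|t|^3)$.
By (\ref{E:basic})--(\ref{E:flat}), (\ref{E:small}) and (\ref{E:dstar}),
\begin{align*}
L(w+d)-L(w)&\ge\sum_i\Lambda(d_i)-a\ip{d^*}{\chi(d)}+o_P(s),\\
L(w+d^*)-L(w)&\approx-a|d^*|^2/2 .
\end{align*}
Together with (\ref{E:mdpde}), these give
\[
\sum_i\{\Lambda(d_i)-ad_i^*\chi(d_i)+a(d_i^*)^2/2\}\le o_P(s).
\]
There are positive constants $c$ and $C$ such that, for all real $t$ and $b$,
\[
\Lambda(t)-ab\chi(t)+ab^2/2\ge c\,m(t-b)-C|b|^3 .
\]
To see this, fix a small $t_0$, and then $b_0$ much smaller than $t_0^2$. If $|t|\le t_0$ and $|b|\le b_0$, the left side is
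$a(t-b)^2/2+O(|t|^3)$, and $|t|^3\le8t_0(t-b)^2+4|b|^3$. If $|t|>t_0$ and $|b|\le b_0$, it exceeds a positive constant.
If $|b|>b_0$, it is at least $-2a|b|$.

It follows that $m(d-d^*)\approx0$, and hence $|\chi(d)-d^*|^2\approx0$.
Also $|G(t)-\chi(t)^2|\lesssim\min(|t|^3,1)\lesssim m(t-b)+|b|^3$ for all $t$ and $b$. Therefore
\[
\sum_iG(d_i)\approx|d^*|^2,\qquad\ip{y'}{\chi(d)}\approx\ip{Hy'}{\chi(d)}\approx-a|d^*|^2 .
\]

\emph{Step 3: the statistic.} Equation (\ref{E:stat}) with $z=w$ now gives
\[
\ip w{\chi(d)}\approx-\ip wy/a+|d^*|^2 .
\]
The argument for (\ref{E:shift}), together with $G'(b)=2b+O(|b|^3)$, gives
\[
G(b+t)=G(b)+2b\chi(t)+G(t)+O\big(|b|m(t)+|b|^3|\chi(t)|\big).
\]
Therefore
\begin{equation}\label{E:three}
\sum_iG(\widehat u_i)-|w|^2\approx\sum_i\{G(w_i)-w_i^2\}-\frac2a\ip wy+3|d^*|^2 .
\end{equation}
The first two terms on the right may be replaced by their means. This follows from Lemma \ref{L:field}(iii), after truncation by $\chi$
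at a cost $O(\sum_i|w_i|^6)$. Now $G(b)-b^2=-\kappa b^4/4+O(b^6)$ and $\sum_iEw_i^4=3v^2s+O(s_3)$.
So the first mean is $-\frac34\kappa v^2s+o(s)$. Next,
\[
\ip wy=\sum_i\big\{\xi_iw_i^2+\tfrac12\psi_i''w_i^3+\tfrac16\psi_i'''w_i^4+O(|w_i|^5)\big\}.
\]
Substitute $w_i=w_i^--h_i\psi_i/a$, and use $E\xi_i=E\psi_i''=0$ and the symmetry of $w_i^-$. This gives
\[
E\ip wy=\Big\{\frac{E\xi_1\psi_1^2}{a^2}-\frac{3v}{2a}E\psi_1\psi_1''+\frac{v^2}2E\psi_1'''\Big\}s+o(s).
\]
By (\ref{E:dstar}), the right side of (\ref{E:three}) is thus, up to $o_P(s)$, equal to $vs$ times
\[
\frac{3E(\psi\psi')'(Z)}{a^2}-\frac{vE\psi'''(Z)}a-\frac{2E(\psi^2\psi')(Z)}{a^3v}-1-\frac34\kappa v .
\]
Gaussian integration by parts gives
\[
E(\psi\psi')'(Z)=a^2v\,\frac{1-\tau}{1+2\tau},\qquad E\psi'''(Z)=-\frac{3a\tau}{1+\tau},\qquad E(\psi^2\psi')(Z)=(1+3\tau)^{-5/2}.
\]
So the last expression equals $c(\gamma,\tau)$, which proves part (i).

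In parts (ii) and (iii), the inequality $s\le p\max_ih_i$ forces $p\to\infty$, $s\to\infty$ and $s/p\to0$.
By (\ref{E:lind}), $(|w|^2/v-p)/\sqrt{2p}$ is asymptotically standard normal. Both parts now follow from part (i). \qed

\begin{proof}[Proof of Corollary \ref{C:diag}]
Put $\gamma=\tau$ in (\ref{E:c}), and use the bounds
\[
\frac{1+\tau}{\sqrt{1+2\tau}}\le1+\frac{\tau^2}{2(1+2\tau)},\qquad
\Big(1+\frac{2\tau^2}{1+3\tau}\Big)^{3/2}\ge1+\frac{3\tau^2}{1+3\tau}.
\]
They give
\begin{align*}
-c(\tau,\tau)&\ge\frac{3+12\tau+15\tau^2}{(1+3\tau)^2}-\frac{(1+\tau)(12+9\tau+6\tau^2)(2+4\tau+\tau^2)}{8(1+2\tau)^3}\\
&=\frac{3\tau(2+34\tau+135\tau^2+159\tau^3-39\tau^4-129\tau^5-18\tau^6)}{8(1+2\tau)^3(1+3\tau)^2},
\end{align*}
which is positive for $0<\tau\le1$. Sufficiency of $s=o(\sqrt p)$ follows from Theorem \ref{T:simple}.
Necessity follows from Theorem \ref{T:bias}, applied along a subsequence on which $s/\sqrt p$ has a limit in $(0,\infty]$.
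\end{proof}

\begin{thebibliography}{99}

\bibitem[Basu et al.(2018)]{BGMP18}
Basu, A., Ghosh, A., Martin, N. and Pardo, L. (2018). Robust Wald-type tests for non-homogeneous observations based on the minimum density power divergence estimator. \emph{Metrika} \textbf{81}, 493--522.

\bibitem[Basu et al.(1998)]{BHHJ98}
Basu, A., Harris, I. R., Hjort, N. L. and Jones, M. C. (1998). Robust and efficient estimation by minimising a density power divergence. \emph{Biometrika} \textbf{85}, 549--559.

\bibitem[Boucheron et al.(2013)]{BLM13}
Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

\bibitem[Chardon et al.(2026)]{CPZ26}
Chardon, H., Pathak, R. and Zhivotovskiy, N. (2026). Beyond modern asymptotics for log-likelihood ratios in logistic regression. arXiv:2608.02507.

\bibitem[Clarkson et al.(2019)]{CWW19}
Clarkson, K. L., Wang, R. and Woodruff, D. P. (2019). Dimensionality reduction for Tukey regression. In \emph{Proc. International Conference on Machine Learning}.

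\bibitem[Cohen et al.(2015)]{CLMMPS15}
Cohen, M. B., Lee, Y. T., Musco, C., Musco, C., Peng, R. and Sidford, A. (2015). Uniform sampling for matrix approximation. In \emph{Proc. Innovations in Theoretical Computer Science}.

\bibitem[Ghosh and Basu(2013)]{GB13}
Ghosh, A. and Basu, A. (2013). Robust estimation for independent non-homogeneous observations using density power divergence with applications to linear regression. \emph{Electron. J. Statist.} \textbf{7}, 2420--2456.

\bibitem[Ghosh and Basu(2018a)]{GB18}
Ghosh, A. and Basu, A. (2018a). Robust bounded influence tests for independent non-homogeneous observations. \emph{Statist. Sinica} \textbf{28}, 1133--1155. arXiv:1502.01106.

\bibitem[Ghosh and Basu(2018b)]{GB18b}
Ghosh, A. and Basu, A. (2018b). Power and level robustness of a composite hypothesis testing under independent non-homogeneous data. arXiv:1810.00552.

\bibitem[He and Shao(2000)]{HS00}
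He, X. and Shao, Q.-M. (2000). On parameters of increasing dimensions. \emph{J. Multivariate Anal.} \textbf{73}, 120--135.

\bibitem[He et al.(2021)]{HMZX21}
He, Y., Meng, B., Zeng, Z. and Xu, G. (2021). On the phase transition of Wilks' phenomenon. \emph{Biometrika} \textbf{108}, 741--748.

\bibitem[Huber(1973)]{Huber73}
Huber, P. J. (1973). Robust regression: asymptotics, conjectures and Monte Carlo. \emph{Ann. Statist.} \textbf{1}, 799--821.

\bibitem[Jana et al.(2025)]{JRBG25}
Jana, S., Roy, S., Basu, A. and Ghosh, A. (2025). Asymptotic breakdown point analysis of the minimum density power divergence estimator under independent non-homogeneous setups. arXiv:2508.12426.

\bibitem[Ledoux and Talagrand(1991)]{LT91}
Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

\bibitem[Mammen(1989)]{Mammen89}
Mammen, E. (1989). Asymptotics with increasing dimension for robust regression with applications to the bootstrap. \emph{Ann. Statist.} \textbf{17}, 382--400.

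\bibitem[Mei et al.(2018)]{MBM18}
Mei, S., Bai, Y. and Montanari, A. (2018). The landscape of empirical risk for nonconvex losses. \emph{Ann. Statist.} \textbf{46}, 2747--2774.

\bibitem[Portnoy(1985)]{Portnoy85}
Portnoy, S. (1985). Asymptotic behavior of M-estimators of $p$ regression parameters when $p^2/n$ is large; II. Normal approximation. \emph{Ann. Statist.} \textbf{13}, 1403--1417.

\bibitem[Portnoy(1988)]{Portnoy88}
Portnoy, S. (1988). Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. \emph{Ann. Statist.} \textbf{16}, 356--366.

\bibitem[\v{S}id\'ak(1967)]{Sidak67}
\v{S}id\'ak, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.} \textbf{62}, 626--633.

\bibitem[Spokoiny(2012)]{Spokoiny12}
Spokoiny, V. (2012). Parametric estimation. Finite sample theory. \emph{Ann. Statist.} \textbf{40}, 2877--2909.

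\bibitem[Vershynin(2018)]{V18}
Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

\end{thebibliography}

\end{document}
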